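# Nonergodic phenomena in dipole- and spin-glasses with a band of condensation temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Landau-type theory of history-dependent magnetization (polarization) in glassy phases is extended to modes whose condensation temperatures fill a band. In weak fields the model is solved for arbitrary finite sequences of cooling, heating and isothermal stages. Cooling locks the internal field exactly at zero. This produces a field-cooled plateau and records the field history, which can be read out on heating. The finite zero-field limits of the field-cooled and thermoremanent moments and the susceptibility jumps, known for identical modes, disappear however narrow the band is.

## I. Introduction

The moment of a spin- or dipole-glass depends on the path along which its temperature and field were reached. The usual probes are the field-cooled (FC), zero-field-cooled (ZFC), thermoremanent (TR) and isothermal remanent (IR) protocols. Timonin [1] described all four analytically, using a Landau potential for many sparse modes [2]. The modes are identical, so the whole history enters through one number, the fraction $n$ of positive modes.

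That theory has two unusual consequences. Cooling in an arbitrarily weak field selects $n\to2/3$, so the FC and TR moments do not vanish with the field. The susceptibilities also have jumps. Ref. [1] left open whether these features are universal. The first conflicts with the weak-field superposition of responses observed in spin glasses [3].

Later developments [4] kept the modes identical. An earlier paper [5] had named the distribution of condensation temperatures as the subject of a more precise theory. It also found a magnetization plateau, like that of Parisi and Toulouse [6], but as an equilibrium property which the barriers would generally hide.

Here we solve the model with such a distribution. We prove that cooling reaches the plateau exactly, without activated barrier crossing, and we obtain the weak-field moment for arbitrary protocols. The memory of the system becomes a function of temperature instead of a number. The question of Ref. [1] receives a negative answer.

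Several ideas have precedents elsewhere. Storage of a field history in a spectrum of blocking temperatures is due to Néel [7], and the description of hysteresis by bistable units to Preisach [8]. Globally coupled units with distributed biases were analyzed in Refs. [9, 10], with the double well held fixed. Our locking is a sliding motion reached through accumulating switchings, as in Fuller's phenomenon [11] and in fractional-order sliding control [12]. Here, however, a switching can also erase part of the earlier record, so we prove the locking directly.

## II. Metastable states and the stability front

We use magnetic terminology and the reduced variables of Ref. [1], with the local quartic coefficient set to one. Denoting averages over modes by angular brackets, we take

$$
F=\tfrac12\langle(t+\theta_i)m_i^2\rangle+\tfrac14\langle m_i^4\rangle+\tfrac\beta4q^2+\tfrac J2m^2-hm,\qquad m=\langle m_i\rangle,\quad q=\langle m_i^2\rangle. \tag{1}
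$$

Here $t$ is the reduced temperature, $\beta>0$, and $J=t_0-(1-c)t$ with $t_0>0$, $c<1$. We stay in the region $J>0$. Ref. [1] treats $\theta_i\equiv0$.

We let the number of modes be infinite and distribute the $\theta_i$ over $[0,w]$ with any $C^2$ density satisfying $0<\rho_-<\rho(\theta)<\rho_+$. Below, $C$ and $c_1$ denote positive constants which may change from line to line.

The equations of state are

$$
m_i^3-(r-\theta_i)m_i=u,\qquad u=h-Jm,\qquad r=-t-\beta q. \tag{2}
$$

A mode is stable when $\gamma_i=3m_i^2-r+\theta_i>0$. The terms with $J$ and $\beta$ add only nonnegative parts to the Hessian. The branch parallel to the internal field $u$ always exists. The antiparallel branch exists only below the *front*

$$
f=r-3\mu^2,\qquad \mu=(|u|/2)^{1/3}, \tag{3}
$$

that is, for $\theta_i<f$, and on it $|m_i|>\mu$. A state is therefore specified by $u$, $r$ and the mean orientation $\sigma(\theta)\in[-1,1]$. For $u\ne0$ we have $\sigma=\operatorname{sgn}u$ above the front.

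We call an evolution quasi-static if it obeys the following continuum form of the rules of Ref. [1].

a) A mode stays on its branch while that branch exists. Thus $\sigma(\theta)$ is constant while $\theta<f$, and $\sigma\operatorname{sgn}u$ cannot decrease while $u\neq0$. A mode condensing at $u=0$ may take either sign.

b) There are no macroscopic jumps: $u$ and $r$ are continuous.

It is convenient to replace $t$ by the variable $p$, which grows on cooling:

$$
p+\beta Q(p)=-t,\qquad Q(p)=\langle(p-\theta_i)_+\rangle. \tag{4}
$$

At $u=0$ we have $f=r=p$ and $m_i^2=(p-\theta_i)_+$. Put $\varphi=\rho\sigma$ on the band and $\varphi=0$ elsewhere, regard $g=h/J$ as a function of $p$ on cooling, and define

$$
M(x)=\int\varphi(\theta)(x-\theta)_+^{1/2}d\theta,\qquad y=M(p)-g,\qquad v=M'(p)-g'(p). \tag{5}
$$

Here $M'$ is taken at fixed $\varphi$. Since $|\varphi|\le\rho_+$,

$$
|M'(x)-M'(x')|\le2\rho_+|x-x'|^{1/2}. \tag{6}
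$$

For the same reason, a change of $\varphi$ confined to $\theta>x-D$ changes $M(x)$ by $O(D^{3/2})$ and $M'(x)$ by $O(D^{1/2})$.

**Sign of the internal field.** If $u=0$, then $y=0$. For any $u\ne0$,

$$
\operatorname{sgn}y=-\operatorname{sgn}u,\qquad |y|=|u|/J+|m-M(p)|,\qquad f<p. \tag{7}
$$

To show this, put $\bar m_i=\operatorname{sgn}(m_i)(p-\theta_i)_+^{1/2}$, $e_i=(\theta_i-p)_+$ and $\Delta_i=m_i^2-\bar m_i^2$. Then $s=r-p=-\beta\langle\Delta_i\rangle$, and Eq. (2) reads $u/m_i=\Delta_i+e_i-s$.

Every stable mode has $u/m_i\ge-2\mu^2$. If $s\ge2\mu^2$, all $\Delta_i$ would be nonnegative, giving $s\le0$. Hence $s<2\mu^2$ and $f<p$. Multiplying the equation by $m_i(m_i-\bar m_i)$ and averaging gives

$$
u\{m-M(p)\}=\Big\langle(m_i-\bar m_i)^2\Big\{m_i(m_i+\bar m_i)+e_i-\frac s2\Big\}\Big\rangle+\frac\beta2\langle\Delta_i\rangle^2.
$$

The inner brace is positive. This is clear for $s\le0$. For $s>0$, parallel modes have $m_i^2+e_i\ge s$ and antiparallel ones have $m_i^2\ge\mu^2>s/2$. Since $-y=u/J+m-M(p)$, Eq. (7) follows.

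**Small internal fields.** Put $\xi=r-\theta_i$ and write $m_i=\operatorname{sgn}(m_i)\xi_+^{1/2}+u\psi_i$. By Eq. (2), $1/\psi_i$ equals $m_i^2+|m_i|\sqrt\xi$ for $\xi>0$ and $m_i^2+|\xi|$ for $\xi<0$. It therefore lies between two constant multiples of $|\xi|+\mu^2$. For $|\xi|\gg\mu^2$ it equals $2\xi$ or $|\xi|$, respectively, with relative error $O(|u||\xi|^{-3/2})$.

It follows that $|m_i^2-\xi_+|\le C|u||\xi|^{-1/2}$, so $q-Q(r)=O(u)$. Comparing Eqs. (2) and (4), we get for small $u$

$$
|r-p|\le C|u|,\qquad p-f\le C|u|^{2/3}. \tag{8}
$$

In particular $M(r)-M(p)=O(u)$. The integral of $\psi_i$ is logarithmic and is cut off at $|\xi|\sim|u|^{2/3}$. Its two sides contribute $(\tfrac12+\tfrac{}{}1)\cdot\tfrac23=1$ times $\rho\ln(1/|u|)$. For fixed $0<p<w$, therefore,

$$
m-M(p)=u\{\rho(p)\ln(1/|u|)+O(1)\}. \tag{9}
$$

At least one side contributes whenever $p$ is within $C|u|^{2/3}$ of $[0,w]$. There, for small $u$,

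$$
|y|\ge c_1|u|\ln(1/|u|). \tag{10}
$$

**Existence of the evolution.** Divide the path into small steps. At each step keep the old $\sigma$ below the trial front, align the modes above it, and solve

$$
\Big(\frac uJ+m,\ \frac r{2\beta}+\frac q2\Big)=\Big(\frac hJ,\ -\frac t{2\beta}\Big).
$$

The left side is continuous in $(u,r)$. For $u>0$, modes of density $\nu\le\rho_+$ jump at the front from $-\mu$ to $2\mu$, and $df=dr-du/\mu$. Thus

$$
du\,dm+\tfrac12dr\,dq=\Big\langle\frac{(du+m_idr)^2}{\gamma_i}\Big\rangle+3\nu(du-\mu\,dr)(du+\tfrac12\mu\,dr)\ge-\tfrac{27}{16}\rho_+\mu^2dr^2.
$$

The case $u<0$ is symmetric. The map is therefore strongly monotone in any strip $|u|\le u_0$ on which $27\beta\rho_+\mu^2<8$. Each small step inside the strip has a unique solution, whose displacement is at most $C$ times that of $(t,h)$.

A run of steps with one sign of $u$ is equivalent to two steps: one to the lowest position of the front, and one to the end. The displacement over the run is thus at most $C$ times the oscillation of $(t,h)$. At a change of sign, both $u$ and $r-p$ vanish with the step size.

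The approximations are consequently equicontinuous in the limit. Along a subsequence $u,r$ converge uniformly and $\sigma$ converges weakly on a dense set of times. As $\sigma$ is locally constant in time below the front, it converges there at all times. Eq. (2) and rules a), b) pass to the limit. An evolution therefore exists as long as $|u|$ stays below $u_0/2$.

Our results hold for every quasi-static evolution, so uniqueness is not needed.

## III. Locking of the internal field on cooling

Consider cooling from $p_0\in[0,w)$, with the first three derivatives of $g$ bounded by one. Fix $0<d\le1$ and suppose that initially

$$
|y|\le\delta^{3/2},\qquad |v|\le\delta^{1/2},\qquad |\varphi|\le\rho_-/2\ \text{ on }(p_0-d,\,p_0-\delta). \tag{11}
$$

*There are $C,\eta>0$, independent of $\delta$, such that for small $\delta$ we have $u=0$ throughout $p_0+C\delta\le p\le p_0+\eta$. No mode with $\theta<p_0-C\delta$ reverses in this process.*

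Call a maximal interval with $u\neq0$ an *excursion*. It is *complete* if $u=0$ at both ends. By symmetry we discuss $u<0$, $y>0$. During such an excursion $\sigma=-1$ above $a=\max(0,\min f)$, the minimum being taken since its start. Below $a$ the profile is unchanged.

**1. Concavity.** Extend $\rho$ to $[-1,w]$ with the same smoothness and bounds, keeping $\varphi=0$ for $\theta<0$. Put $S(x)=\int_{-1}^x\rho(\theta)\sqrt{x-\theta}\,d\theta$. For a profile with $\sigma=-1$ above $a$, the function $Y=M-g$ obeys

$$
-Y''(x)=S''(x)+g''(x)+\frac14\int_{-1}^a\frac{\rho(\theta)+\varphi(\theta)}{(x-\theta)^{3/2}}d\theta,\qquad a<x<w. \tag{12}
$$

The integrand is nonnegative, and $S''$, $S'''$ are bounded on the band.

Let $p_0-C\delta\le z\le p_0-\delta$, and suppose that $a\ge z$ and nothing below $z$ has changed. By Eq. (11), the interval $(p_0-d,z)$ contributes at least $\frac14\rho_-(x-z)^{-1/2}-C$ to $-Y''$, and at least $\frac18\rho_-(x-z)^{-3/2}-C$ to $Y'''$. For small $\eta$ and $a<x<p_0+2\eta$, this gives

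$$
-Y''\ge\frac{\kappa}{\sqrt{x-z}},\qquad Y'''\ge\frac38\int_z^a\frac{\rho+\varphi}{(x-\theta)^{5/2}}d\theta\ge0,\qquad \kappa=\frac{\rho_-}8. \tag{13}
$$

**2. One excursion.** Suppose an excursion begins, or is in progress, at $b$. Further reversals can only lower $M$. Applying Eq. (13) to the profile at $b$, continued by $\sigma=-1$, we find

$$
0<y(p)\le y(b)+v(b)(p-b)-\frac{\kappa(p-b)^2}{2\sqrt{p-z}}. \tag{14}
$$

If $y(b)=0$, this requires $v(b)>0$.

At the end $b'$ the front tends to $b'>a$, so the profile is constant near $b'$. Its function $Y$ is concave, is positive just before $b'$, and vanishes at $b'$. Hence $v(b')<0$.

Two integrations by parts give, for $a\le\alpha<b'$,

$$
Y'(\alpha)+Y'(b')=-\frac{2Y(\alpha)}{b'-\alpha}+\int_\alpha^{b'}\frac{(x-\alpha)(b'-x)}{b'-\alpha}Y'''(x)\,dx. \tag{15}
$$

The boundary terms with $Y''$ vanish because $Y''=O((x-a)^{-1/2})$. For a complete excursion, the reversals imply $Y(b)\le0$ and $Y'(b)\le v(b)$. Taking $\alpha=b$ then gives $|v(b')|\le v(b)$. Since the concave function $Y$ becomes positive after $b$, we also have $Y(a)\le0$ and $Y'(a)>0$.

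The quantity $v$ is continuous at each zero of $u$, because nearby profiles differ only close to the front. A zero with $v\ne0$ is therefore isolated. Otherwise it would border an interval with $u\equiv0$, on which $v=0$, or be a limit of complete excursions, at whose ends $v$ takes both signs. Thus each excursion is followed immediately by one of the opposite sign.

**3. Order of successive excursions.** If $y=v=0$ at $p_0$, put $P=p_0$, $z=p_0-\delta$ and go to step 5. Otherwise number the excursions $(b_k,b_{k+1})$, with $b_0=p_0$. Denote their final values of $a$ and $Y$ by $a_k$ and $Y_k$, and put $v_k=|v(b_k)|$.

Eq. (14) with $z=p_0-\delta$ shows that the first excursion has length $O(\delta)$ and $y=O(\delta^{3/2})$. By Eqs. (7) and (8) its front stays above $p_0-C\delta$, and so $v_1=O(\delta^{1/2})$. After lowering $z$ accordingly, the same holds for the second excursion. Now fix $z=p_0-C\delta$ below both $a_0$ and $a_1$.

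For $k\ge2$ we have $a_k>a_{k-1}$. Indeed, let $u<0$ in excursion $k$. If $a$ reached $a_{k-1}$, the profile would nowhere exceed the final profile of excursion $k-2$. Then $y(p)\le Y_{k-2}(p)<0$, by concavity and $p>b_{k-1}$. This contradicts $y>0$. The same $z$ therefore serves for all later excursions.

**4. Contraction.** For $k\ge2$ put $V=Y_k'(a_k)>0$, $\ell=a_k-a_{k-1}$ and $\Lambda=b_{k+1}-a_k$. The two successive profiles agree below $a_k$, and $Y_{k-1}$ is convex. Hence $V=Y_{k-1}'(a_k)\le v_k$.

Both $Y'_{k-1}(a_{k-1})$ and $Y_k'(b_{k+1})$ are negative. Eq. (6) then gives $V\le C\sqrt\lambda$, where $\lambda=\min(\ell,\Lambda/2)$.

On $(a_{k-1},a_k)$ we have $\varphi=\rho$. By Eq. (13), $Y_k'''\ge\frac14\rho_-(x-a_k)^{-3/2}$ for $0<x-a_k<\lambda$. Eq. (15) with $\alpha=a_k$ now yields $V-v_{k+1}\ge\frac14\rho_-\sqrt\lambda\ge c_1V$. Together with Eq. (14), this gives

$$
v_{k+1}\le(1-c_1)v_k,\qquad \sqrt{b_{k+1}-z}-\sqrt{b_k-z}\le2v_k/\kappa. \tag{16}
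$$

By induction all excursions stay in the range of Eq. (13). They accumulate at a point $P\le p_0+C\delta$, where $u=v=0$.

**5. Persistence.** Suppose $u\equiv0$ on a maximal interval $[P,P']$ with $P'<p_0+\eta$. Since $v(P')=0$, no excursion starts at $P'$. Complete excursions must then occur arbitrarily close to $P'$ on its right, where the front still lies above $z$.

The start of any one of them has $v\ne0$. It is therefore the end of an earlier excursion, whose initial $|v|$ is at least as large. Going backwards, we obtain a convergent sequence of zeros at which $v$ alternates in sign and $|v|$ is bounded away from zero. This contradicts the continuity of $v$ and completes the proof.

## IV. Arbitrary protocols

Take a continuous path which starts at $p<0$ and consists of finitely many cooling, heating and isothermal stages. No stage may end exactly at $p=0$ or $p=w$. Let $h=\varepsilon H$, where the history $H$ is fixed and is a $C^3$ function of $t$ on each cooling stage.

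For $0<x<\min(p,w)$, let $G(x)$ be the value that $h/J$ had *when the sample was last cooled through $p=x$*. Our main result is the following.

*For all sufficiently small $\varepsilon$ a quasi-static evolution exists, and every such evolution has two properties. First, on a cooling stage starting at $p_0$,*

$$
m=h/J\quad\text{exactly, for }\ \max(p_0,0)+C\varepsilon^{2/3}\le p\le w. \tag{17}
$$

*Second, at every moment $M(x)=O(\varepsilon)$ for $x\le p$, and*

$$
M(x)=G(x) \tag{18}
$$

*for all $x\in(0,\min(p,w))$ outside windows of width $C\varepsilon^{2/3}$ around $0$, $p$ and the ends of the stages.*

We use Abel's inversion formula,

$$
\int_0^\theta\varphi=\frac2\pi\int_0^\theta\frac{dM(x)}{\sqrt{\theta-x}}. \tag{19}
$$

If $M$ is $C^2$ on $[b,\theta]$, differentiation gives

$$
\frac\pi2\varphi(\theta)=\int_b^\theta\frac{M''(x)\,dx}{\sqrt{\theta-x}}+\frac{M'(b)}{\sqrt{\theta-b}}-\frac{M(b)}{2(\theta-b)^{3/2}}+\frac34\int_0^b\frac{M(x)\,dx}{(\theta-x)^{5/2}}.
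$$

The second property thus implies $\varphi(\theta)=O(\varepsilon)$ whenever an interval of fixed length just below $\theta$ is free of windows.

For $p>w$ we also use the classical arcsine kernel

$$
\Pi(p,x)=\frac1{\pi(p-x)}\sqrt{\frac{p-w}{w-x}}.
$$

The elementary integral $\int_\theta^w\Pi\sqrt{x-\theta}\,dx=\sqrt{p-\theta}-\sqrt{p-w}$ and Eq. (19) give

$$
M(p)=\mathcal T_p[M]\equiv\frac2\pi\sqrt{p-w}\int_{0^-}^w\frac{dM(x)}{\sqrt{w-x}}+\int_0^w\Pi(p,x)M(x)\,dx. \tag{20}
$$

We now prove the two properties by induction over the stages. By Eq. (7), each stage starts with $u=O(\varepsilon)$.

**Heating and isothermal stages.** Let $U$ be the largest $|u|$ since the stage began. By Eq. (8), only modes with $\theta>p-CU^{2/3}$ can have changed. Consider a moment at which $|u|=U$.

If $p\le0$ or $p-CU^{2/3}>w$, these changes do not affect $M(p)$, and Eq. (7) gives $U\le C\varepsilon$. Otherwise Eq. (10) applies and gives $U\ln(1/U)\le C(\varepsilon+U)$. As $U$ is continuous and initially small, $U\le C\varepsilon$ throughout. All changes are thus confined to $\theta>p-C\varepsilon^{2/3}$, which preserves the second property.

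**Cooling inside the band.** At the start of the stage, or on reaching $p=0$, Eq. (11) holds with $\delta=C\varepsilon^{2/3}$. The bounds on $y$ and $v$ follow from Eqs. (6) and (18), and that on $\varphi$ from Abel's formula. At $p=0$ they follow from $M=M'=0$.

Section III then gives locking on $[p_0+C\delta,p_0+\eta]$. While $u=0$ the front is at $p$ and no condensed mode changes, so $M(x)=g(x)$ on the locked interval. In the initial window $M=O(\varepsilon)$ by Eq. (6).

At any later endpoint of the locked interval we have $y=v=0$, and $\varphi=O(\varepsilon)$ just below it. Eq. (11) then holds for every $\delta>0$, so the locking continues. It lasts to the end of the stage or to $p=w$.

**Cooling beyond the band.** While no mode reverses, Eqs. (20) and (7) give $u=O(\varepsilon)$. A stage starting at $p>w$ therefore keeps its front above $w$.

For a stage passing through $w$, suppose that the front later falls below $w$. By continuity there is a moment with $u=O(\varepsilon)$ at which $f<w$ takes its lowest value since the passage. The function $M-g$ then vanishes at $f$ together with its derivative. Eqs. (6) and (8) give $|y|\le C(p-f)^{3/2}\le C|u|$, contradicting Eq. (10). Hence no mode reverses.

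This completes the induction. The bounds hold up to any moment to which the evolution has been constructed. Thus $|u|$ never reaches $u_0/2$, and the evolution exists along the whole path.

**The moment below the band.** For fixed $p>w$, expansion of Eq. (2) gives

$$
m=M(r)+\chi_0u+O(u^2),\qquad \chi_0=\frac12\int_0^w\frac{\rho(\theta)\,d\theta}{p-\theta}.
$$

By Eqs. (8) and (20), $M(r)-M(p)=O(\varepsilon^2)$. Hence

$$
m=\frac{\chi_0h+M(p)}{1+J\chi_0}+O(\varepsilon^2). \tag{21}
$$

The difference $M-G$ is $O(\varepsilon)$ and is supported on a set of length $O(\varepsilon^{2/3})$ away from $w$. Integrating the first term of Eq. (20) by parts, we obtain

$$
M(p)=\mathcal T_p[G]+O(\varepsilon^{5/3}),\qquad G(0^-)=0. \tag{22}
$$

The moment is thus, to leading order, an explicit linear functional of the field history. In the variable $p$, the operator $\mathcal T_p$ does not depend on the shape of $\rho$.

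**The moment inside the band.** Put $L=\ln(1/\varepsilon)$. Consider a point of a heating stage whose temperature is not that of a stage end, or an isothermal stage directly following cooling. Before this stage $M(p)=G(p)$.

Eq. (10) gives $u=O(\varepsilon/L)$ throughout the band. By Eq. (8), reversals during the stage therefore change $M(p)$ by only $O(\varepsilon/L)$. Eq. (9) becomes

$$
h-JG(p)+O(\varepsilon/L)=u\{J\rho(p)\ln(1/|u|)+O(1)\},
$$

and so

$$
m=\frac hJ+\frac{JG(p)-h}{J^2\rho(p)L}+o(\varepsilon/L). \tag{23}
$$

## V. Standard protocols: ZFC and IR

For the standard protocols take $\varepsilon=h>0$. The sign $\simeq$ denotes the leading term as $h\to0$.

Cooling in zero field obeys Section IV with arbitrarily small $\varepsilon$, so it leaves $M\equiv0$. Eqs. (21) and (23) give

$$
m_{ZFC}=\begin{cases}\dfrac hJ-\dfrac{h}{J^2\rho(p)L}+o(h/L),&0<p<w,\\[3mm]\dfrac{\chi_0h}{1+J\chi_0}+O(h^2),&p>w.\end{cases} \tag{24}
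$$

For $p>w$ a weak field reverses no mode, and $m_{IR}=0$ exactly.

Inside the band the largest internal field is $u_1\simeq h/(J\rho L)$. It aligns the modes down to a depth $3(u_1/2)^{2/3}$ below $p$, which gives $M(p)\simeq\sqrt3\rho u_1$.

During removal of the field, negative $u$ occurs only with $0<y\le M(p)$. By Eq. (10) it is $O(u_1/L)$, and the reversals it causes change $M(p)$ by the same small order. Eq. (9) then gives the final value $u\simeq-\sqrt3u_1/L$. Thus

$$
m_{IR}\simeq\frac{\sqrt3\,h}{J^2\rho(p)L^2},\qquad 0<p<w. \tag{25}
$$

## VI. Standard protocols: FC and TR

On entering the band, $m_{FC}$ crosses the value $h/J$ infinitely many times within an interval of length $O(h^{2/3})$. It then equals $h/J$ up to $p=w$.

This locked state is a global minimum of $F$. Indeed, $m=h/J$ minimizes the last two terms of Eq. (1). The remaining terms are convex in the $m_i^2$ and are minimized by $m_i^2=(p-\theta_i)_+$.

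Switching off the field gives

$$
m_{TR}=\begin{cases}\dfrac{h}{J^2\rho(p)L}+o(h/L),&0<p<w,\\[3mm]\dfrac{h\,\mathcal T_p[1/J]}{1+J\chi_0}+O(h^{5/3}),&p>w.\end{cases} \tag{26}
$$

Below the band the FC and TR states have the same $M$, so Eq. (21) yields the superposition law

$$
m_{FC}=m_{ZFC}+m_{TR}+O(h^2). \tag{27}
$$

Both $m_{FC}$ and $m_{TR}$ vanish as $h\to0$, for every $w>0$. If the variation of $J$ across the band is neglected, the integrals are elementary:

$$
\mathcal T_p[1/t_0]=\frac2{\pi t_0}\left(\sqrt{\frac pw-1}+\arcsin\sqrt{\frac wp}\right),\qquad n-\frac12\simeq\frac{h}{\pi t_0\sqrt w}. \tag{28}
$$

Thus $n\to1/2$ replaces the limit $n\to2/3$ of identical modes. The earlier anomaly survives only as the divergence $w^{-1/2}$ of the linear coefficient.

**Finite fields.** The crossover can be located for a flat band, $\rho=1/w$, with $w$ small in terms of $t_0,c,\beta$ alone. If $h\ge t_0\sqrt w$, then $g>\frac23\sqrt w\ge M$ across the band. By Eq. (7) all modes condense along the field, and there is no plateau.

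If $h<t_0\sqrt w$, use Eq. (12) with lower limit $0$ and $S=2x^{3/2}/(3w)$. Since $g''$ and $g'''$ are $O(w^{-1/2})$, Eq. (13) holds on the entire band, with $z=0$ and $\kappa=\rho/4$. The Hölder constant of $Y'$ is at most $3\rho$, so $c_1$ in Eq. (16) is an absolute constant.

The first excursion ends where $S(b_1)=g(b_1)$, with $v_1\le2\rho\sqrt{b_1}$. Summing Eq. (16), we find that every quasi-static evolution has

$$
m_{FC}=h/J\quad\text{for}\quad C_0(hw/t_0)^{2/3}\le p\le w, \tag{29}
$$

with an absolute constant $C_0$. The plateau therefore disappears at fields of order $t_0\sqrt w$.

**Susceptibility.** As in Ref. [1], $\chi$ is the response at fixed orientations. Differentiating Eq. (2) gives

$$
\chi^{-1}=J+\left(A_0-\frac{2\beta A_1^2}{1+2\beta A_2}\right)^{-1},\qquad A_j=\langle m_i^j/\gamma_i\rangle. \tag{30}
$$

The bracket is positive by the Cauchy–Schwarz inequality. For $u\neq0$ the integrands have only an integrable singularity $(f-\theta)^{-1/2}$, and $\sigma$ varies continuously in $L^1$. The $A_j$ are therefore continuous. They are also continuous at $u=0$, $r\notin[0,w]$, where the $\gamma_i$ are bounded away from zero.

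Near $u=0$, $r\in[0,w]$, the bound $\gamma_i\le C(|r-\theta_i|+\mu^2)$ makes $A_0$ diverge. Meanwhile $A_1$ stays bounded, since $|m_i|/\gamma_i\le C|r-\theta_i|^{-1/2}+C|f-\theta_i|^{-1/2}$. Hence $\chi\to1/J$, which is also its value at such a point.

Thus $\chi$ has no jumps along any quasi-static evolution, at any field strength.

## VII. Temperature evolution after cooling

Cool the sample in a weak field $h_{\rm cool}(p)$ with an arbitrary smooth temperature dependence. Switch the field off and heat. At each temperature inside the band, Eq. (23) gives

$$
m(p)=\frac{h_{\rm cool}(p)}{J^2\rho(p)L}+o(\varepsilon/L). \tag{31}
$$

The heating curve reproduces the field that acted at the same temperature during cooling, including its changes of sign. The prefactor is the ordinary TR response of Eq. (26), so one TR curve calibrates the readout. A state specified by the single number $n$ cannot store such a record.

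Temperature cycles are covered by Eq. (18). Heating to $p_1$ and cooling again replaces the record for $x>p_1$. The record for $x<p_1-C\varepsilon^{2/3}$ remains exactly intact.

Finally, let a positive field be switched off at $p_1<w$ and let the cooling continue below the band. Integration by parts in Eq. (20) gives

$$
\mathcal T_p[G]=-\frac1\pi\int_0^{p_1}\left(\frac{p-w}{w-x}\right)^{3/2}\frac{G(x)}{p-x}\,dx<0.
$$

The remanence is opposite to the field that created it, because the later modes overcompensate the earlier ones. This is a continuous-spectrum counterpart of Néel's self-reversal [7].

## VIII. Conclusions

1. With a band of condensation temperatures, the Landau glass model has an explicit weak-field solution for arbitrary finite protocols, Eqs. (17) and (21)–(23).

2. Cooling through the band reaches the equilibrium plateau exactly, after a temperature interval of order at most $h^{2/3}$. No activation is required.

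3. The resulting state stores the field of the last cooling passage through each temperature of the band. Zero-field heating reads this record out.

4. The nonvanishing FC and TR moments at $h\to0$ and the susceptibility jumps of Ref. [1] are not universal. An arbitrarily narrow band removes them and restores superposition.

5. As in Ref. [1], the quasi-static rules are postulated rather than derived from a microscopic dynamics. The general solution assumes a smooth density that is positive at the band edges. Densities vanishing at an edge, and general protocols in strong fields, are not treated here.

## References

1. P. N. Timonin, Eur. Phys. J. B **70**, 201 (2009); arXiv:0709.2064.
2. P. N. Timonin, Eur. Phys. J. B **64**, 125 (2008); arXiv:0804.1713.
3. R. Mathieu, P. Jönsson, D. N. H. Nam and P. Nordblad, Phys. Rev. B **63**, 092401 (2001).
4. P. N. Timonin, arXiv:0909.3909; arXiv:1003.0147.
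5. P. N. Timonin, arXiv:cond-mat/0004168.
6. G. Parisi and G. Toulouse, J. Physique Lett. **41**, L361 (1980).
7. L. Néel, Adv. Phys. **4**, 191 (1955).
8. F. Preisach, Z. Phys. **94**, 277 (1935).
9. A. Mielke and L. Truskinovsky, Arch. Ration. Mech. Anal. **203**, 577 (2012).
10. M. Herrmann and B. Niethammer, arXiv:2210.16792.
11. M. I. Zelikin and V. F. Borisov, *Theory of Chattering Control* (Birkhäuser, Boston, 1994).
12. A. J. Muñoz-Vázquez, V. Parra-Vega and A. Sánchez-Orta, Automatica **66**, 179 (2016).
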